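\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\init}{\mathrm{in}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\hG}{\widehat G}
\newcommand{\hGr}{\widehat G^{\mathrm r}}
\newcommand{\hrho}{\widehat\rho}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[A short proof of quantum Landau damping]{A Short Proof of Quantum Landau Damping\\ with Coulomb Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

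\begin{abstract}
We give a short, self-contained proof of the estimates of Bian, Grenier, Lafleche and Nguyen for the linearized Hartree equation on $\R^3$: decay of the electric field uniformly in the Planck constant $h$, and convergence to the classical solution at rate $h^2$. The Green function is computed on horizontal lines, and its dependence on $h$ at low frequency follows from the Schwarz lemma. The hypotheses of the original statement on the initial data need to be corrected, as we show by examples.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to simplify the proof of the quantum Landau damping theorem of Bian, Grenier, Lafleche and Nguyen~\cite{BGLN}. The underlying classical model is the Vlasov--Poisson equation on $\R^3\times\R^3$, linearized at a homogeneous equilibrium $\mu(v)$,
\begin{equation}\label{eq:VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v\mu=0,\qquad E=-\nabla V,\qquad -\Delta V=\rho=\int f\dd v.
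\end{equation}
The decay of $E$ was discovered by Landau~\cite{Landau}. In the whole space, long waves are barely damped: they oscillate near the plasma frequency and decay by dispersion. This was proved in~\cite{BMM} for the Maxwellian and in~\cite{HNR,IPWW} for analytic equilibria; see~\cite{Nguyen,LNX} for less regular ones. The quantum analogue at fixed Planck constant is due to Nguyen and You~\cite{NY}. The semiclassical limit near homogeneous states is studied in~\cite{LS,Smith} for integrable interactions. The closest work is~\cite{BGLN}, which treats the linearized Coulomb problem uniformly in the Planck constant.

The proof in~\cite{BGLN} estimates the resolvent on a contour made of three pieces. It then repeats the estimates for the difference between the quantum and classical resolvents, and for two derivatives of each in the wave number. For the decay of the field it refers to~\cite{BMM}. We use instead three observations.
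\begin{enumerate}
\item At low frequency, the \emph{reciprocal} of the Fourier--Laplace transform of the Green function is $\omega^2-1+O(|k|^2)$ on a whole half-plane. This locates all the poles, and a single horizontal line serves as contour.
\item That estimate holds for \emph{complex} values of the Planck constant $h$, and all quantities are even in $h$. The Schwarz lemma then supplies the factors $h^2$ without computation.
\item The remainder of the Green function need only be bounded in Fourier variables, without derivatives. The estimate in phase space follows from an energy identity.
\end{enumerate}
Several ingredients are borrowed. Inverting a response function is the memory function method of statistical physics~\cite{Mori}. The stability argument is of Penrose type~\cite{Penrose}, the continuation to a cone is as in~\cite{IPWW}, and the reduction of the quantum dielectric function to translates of one Cauchy integral appears in~\cite{NY}. Subtracting a rational function from the resolvent and integrating the oscillatory part by parts in time are ideas of~\cite{BMM}; see also~\cite{Nguyen,BGLN}. The energy is that of Kruskal and Oberman~\cite{KO}, and Lemma~\ref{lem:averaging} is a form of velocity averaging~\cite{GLPS}. All that we use is proved below.

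\subsection{The quantum equation and its Wigner form}

For $0<h\le1$ and $p=-ih\nabla$, the Hartree equation linearized at $\mu(p)$ is
\begin{equation}\label{eq:Hartree}
ih\,\partial_t\gamma=\tfrac12[|p|^2,\gamma]+[V_h,\mu(p)],\qquad -\Delta V_h=\rho_h=(2\pi h)^3\gamma(x,x).
\end{equation}
This is the equation of~\cite{BGLN} once $t$ and $x$ are multiplied by $2\pi$. The datum $\gamma^\init$ is self-adjoint and of trace class. We write $E_h=-\nabla V_h$ for the field and
\[
f_h(x,v)=\int e^{-iy\cdot v/h}\,\gamma(x+\tfrac y2,x-\tfrac y2)\dd y
\]
for the Wigner transform. The index $h=0$ denotes the solution of~\eqref{eq:VP} with a datum $f_0^\init\in L^1$. Solutions are understood in the sense of Duhamel's formula.

\section{Statement of the results}

We cover all the equilibria of~\cite{BGLN}. Thus $\mu$ is a radial, decreasing probability density with $|\partial^\beta\mu(v)|\lesssim\w v^{-8-|\beta|}$ for $|\beta|\le8$, where $\w v=(1+|v|^2)^{1/2}$. Its marginal $F(u)=\int_{\R^2}\mu(u,v')\dd v'$ satisfies $F'(u)<0$ for $u>0$. For some $\eta\in(0,\frac12]$, it has a holomorphic extension with
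\[
|F(z)|\lesssim\w z^{-6}\qquad\text{for }|\im z|<\eta(1+|\re z|).
\]
We set $m=\int u^2F\dd u$ and $D_qF(u)=(F(u+q)-F(u-q))/(2q)$, with $D_0F=F'$. Implicit constants are always independent of $t\ge0$, $k$ and $h\in[0,1]$.

We write $\widehat g(k)=\int e^{-ik\cdot x}g\dd x$, and $\widetilde g(k,\xi)$ for the Fourier transform in both $x$ and $v$. Fix a real number $n>3$ and let
\[
\|g\|_X=\|xg\|_{L^1}+\|\w v^3g\|_{W^{2,1}}+\sup_{k,\xi}\,\w{(k,\xi)}^n|\widetilde g(k,\xi)|.
\]
The \emph{free density} of $g$ is $\int g(x-tv,v)\dd v$, and that of $f_h^\init$ is denoted by $\rho_h^\circ$. We call the data \emph{matched} if $\rho_h^\circ-\rho_0^\circ$ is the free density of some $g$ with $\|g\|_X\lesssim h^2$. This holds when $\rho_h^\circ=\rho_0^\circ$, and also when $\|f_h^\init-f_0^\init\|_X\lesssim h^2$.

\begin{thm}\label{thm:main}
\textup{(i)} Let $f_h^\init\in X$ have total charge $Q=\iint f_h^\init\dd x\dd v$. Then
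\begin{equation}\label{eq:E}
\|E_h(t)\|_{L^\infty}\lesssim\w t^{-3/2}\|f_h^\init\|_X+\w t^{-1}|Q|.
\end{equation}
\textup{(ii)} If the data are matched and $f_0^\init\in X$, then
\begin{equation}\label{eq:rho}
\|\rho_h(t)-\rho_0(t)\|_{L^\infty}\lesssim h^2\w t^{-1/2}.
\end{equation}
\textup{(iii)} If the data are matched and $h^3\operatorname{Tr}\big(|\w x^{3/2}\gamma^\init|^2+|\w p^{3/2}\gamma^\init|^2\big)\lesssim1$, then
\begin{equation}\label{eq:f}
\|f_h(t)-f_0(t)\|_{L^2}\le\|f_h^\init-f_0^\init\|_{L^2}+Ch^2\w t.
\end{equation}
\end{thm}

\begin{remark}
These are the three estimates of~\cite[Theorem~2.1]{BGLN}, with a gain of $\w t^{-1/2}$ in the second, but the hypotheses differ. That theorem is stated for integrable data with the same initial density and $\gamma^\init\ge0$, and has no term in $Q$. In this form it is false. We prove in Section~\ref{sec:examples} that the rate $t^{-3/2}$ requires $Q=0$, that equality of the initial densities implies neither the convergence of $\rho_h$ nor~\eqref{eq:f}, and that $X$ cannot be replaced by $L^1$. We do not claim that $X$ is optimal. Neutrality and weighted Sobolev regularity are also assumed in~\cite{BMM}, on which~\cite{BGLN} relies. In~(iii) we add only the matching condition. (The weight $\w p^{3/2}$ is misprinted in the statement in~\cite{BGLN}, but appears in its proof.)
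\end{remark}

Along the way we recover the description of the Green function in~\cite[Theorems~2.2 and~2.3]{BGLN}. Here and below, $*$ is the convolution in time over $[0,t]$.

\begin{thm}\label{thm:green}
We have $\hrho_h=\widehat{\rho_h^\circ}+\hG_h*\widehat{\rho_h^\circ}$, where, for some $\sigma>0$,
\[
\hG_h(t,k)=\sum_\pm a_{h,\pm}(k)\,e^{-i\omega_{h,\pm}(k)t}+\hGr_h(t,k),\qquad |\hGr_h(t,k)|\lesssim\frac{|k|^3}{\w k^4}\,e^{-\sigma|k|t}.
\]
The amplitudes are supported in a ball $|k|<r_0\le1$. In this ball $a_{h,-}=\overline{a_{h,+}}$, $\omega_{h,-}=-\overline{\omega_{h,+}}$,
\[
a_{h,+}=-\tfrac i2+O(|k|^2),\qquad\omega_{h,+}=1+\tfrac32m|k|^2+O(|k|^4),
\]
and
\begin{equation}\label{eq:rate}
\im\omega_{h,\pm}=\frac{\pi+O(|k|^2)}{2|k|^2}\,D_{h|k|/2}F\Big(\frac{\re\omega_{h,+}}{|k|}\Big)<0.
\end{equation}
\end{thm}

\begin{thm}\label{thm:limit}
For $|k|<r_0$ we have $|\omega_{h,\pm}-\omega_{0,\pm}|+|a_{h,\pm}-a_{0,\pm}|\lesssim h^2|k|^4$, and for all $k$,
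\[
|\hGr_h(t,k)-\hGr_0(t,k)|\lesssim\frac{|k|^3}{\w k^4}\,e^{-\sigma|k|t}\min(1,h|k|)^2.
\]
\end{thm}

The exponents called $\lambda_{h,\mp}$ in~\cite{BGLN} are our $-i\omega_{h,\pm}$. The two formulas for $\omega_{h,\pm}$ are the Bohm--Gross and Landau laws. They correct the expressions printed there, in particular their signs.

\section{The Wigner equation in Fourier variables}

For $k\neq0$ we use throughout the notation
\[
r=|k|,\qquad u=\frac{k\cdot v}r,\qquad q=\frac{hr}2,\qquad D_q\mu(v)=\frac{\mu(v+qk/r)-\mu(v-qk/r)}{2q},
\]
with $D_0\mu=\partial_u\mu$. The commutator $[e^{ik\cdot x},\mu(p)]$ has Wigner transform $-hr\,e^{ik\cdot x}D_q\mu$. Hence both~\eqref{eq:VP} and~\eqref{eq:Hartree} read $(\partial_t+iru)\widehat f_h=\frac ir\hrho_hD_q\mu$, that is,
\begin{equation}\label{eq:duhamel}
\widehat f_h=e^{-irut}\widehat f_h^\init+\frac ir\,D_q\mu\;T\hrho_h,\qquad Ty(t,u):=\int_0^te^{-iru(t-s)}y(s)\dd s.
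\end{equation}
Put $S_h(t,k)=\widehat{\rho_h^\circ}(t,k)=\widetilde f_h^\init(k,tk)$. Integration in $v$ gives the Volterra equation
\begin{equation}\label{eq:volterra}
\hrho_h+K_h*\hrho_h=S_h,\qquad K_h(t)=-\frac ir\int e^{-irut}D_q\mu\dd v=\frac{\sin(qrt)}{qr}\,\widehat F(rt).
\end{equation}
The function $\widetilde f_h^\init$ is bounded and continuous, because $f_0^\init$ is integrable and $\gamma^\init$ is of trace class. The unique continuous solution of~\eqref{eq:volterra} is $S_h+\hG_h*S_h$, where $\hG_h+K_h*\hG_h=-K_h$. By Gr\"onwall's lemma, $\hG_h$ grows at most exponentially in $t$.

The next two lemmas serve only for~\eqref{eq:f}.

\begin{lem}\label{lem:energy}
If $y+K_0*y=b$ with $b\in C^1$, then $\|D_0\mu\;Ty(t)\|_{L^2_v}\lesssim|b(0)|+\int_0^t|b'|\dd s$.
\end{lem}

\begin{proof}
Let $W=-u\,\partial_u\mu\ge0$ and $\varphi=Ty$. Since $K_0(0)=0$ and $K_0'(t)=\int We^{-irut}\dd v$, we have
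\[
y'+\int W\varphi\dd v=b',\qquad\partial_t\varphi+iru\varphi=y.
\]
Therefore $H=|y|^2+\int W|\varphi|^2\dd v$ satisfies $H'=2\re(\overline y\,b')\le2\sqrt H\,|b'|$, and $H(0)=|b(0)|^2$. Finally $|\partial_u\mu|\lesssim|u|$, so that $|D_0\mu|^2\lesssim W$.
\end{proof}

\begin{lem}\label{lem:averaging}
Let $\widetilde g$ be bounded and continuous, and let $B(k)^2=r\int_0^\infty\w t^2|\widetilde g(k,tk)|^2\dd t$. Then $\|B\|_{L^2}\lesssim\|\w v^{3/2}g\|_{L^2}+\|\w x^{3/2}g\|_{L^2}$.
\end{lem}

\begin{proof}
Multiplying $g$ by a wide Gaussian and using Fatou's lemma, we may assume $g\in L^1$. Plancherel's theorem in $u$ and the Cauchy--Schwarz inequality on the plane $k^\perp$ give
\[
r\int_\R|\widetilde g(k,tk)|^2\dd t=2\pi\int_\R\Big|\int_{k^\perp}\widehat g(k,uk/r+v')\dd v'\Big|^2\dd u\lesssim\int\w v^3|\widehat g(k,v)|^2\dd v.
\]
Integrating in $k$ bounds the part of $\|B\|_{L^2}^2$ without the factor $t^2$. Exchanging the roles of $x$ and $v$ gives $\int_0^\infty\!\int|\xi|\,|\widetilde g(\tau\xi,\xi)|^2\dd\xi\dd\tau\lesssim\|\w x^{3/2}g\|_{L^2}^2$. With $\xi=tk$ and $\tau=1/t$, this is the other part.
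\end{proof}

\section{The dielectric function}

\subsection{Definition and continuation}

For $\im z>0$ let
\begin{equation}\label{eq:Phi}
\Phi_0(z)=\int_\R\frac{F(u)\dd u}{(z-u)^2},\qquad\Phi_q(z)=\int_\R\frac{D_qF(u)}{u-z}\dd u=\frac12\int_{-1}^1\Phi_0(z+sq)\dd s.
\end{equation}
The last equality holds because $D_qF(u)=\frac12\int_{-1}^1F'(u+sq)\dd s$. By~\eqref{eq:volterra}, the dielectric function is $1+\int_0^\infty e^{i\omega t}K_h\dd t=1-r^{-2}\Phi_q(\omega/r)$. Hence, for $\im\omega$ large,
\begin{equation}\label{eq:R}
R_q(\omega):=\int_0^\infty e^{i\omega t}\,\hG_h(t,k)\dd t=\frac{\Phi_q(\omega/r)}{r^2-\Phi_q(\omega/r)}.
\end{equation}
Let $\Omega_\delta=\{z\in\CC:\im z>-\delta(1+|\re z|)\}$.

\begin{lem}\label{lem:continuation}
The function $\Phi_0$ extends holomorphically to $\Omega_{\eta/4}$. There $|\Phi_0|+|\Phi_0''|\lesssim\w z^{-2}$, and $\Phi_0(z)=z^{-2}+3mz^{-4}+O(|z|^{-6})$ for $|z|\ge1$.
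\end{lem}

\begin{proof}
Move the integral defining $\Phi_0$ to the curve $u=s-\frac{i\eta}2(1+|s|)$, $s\in\R$. The Lipschitz function $z\mapsto\im z+\frac\eta4(1+|\re z|)$ is positive on $\Omega_{\eta/4}$ and equals $-\frac\eta4(1+|s|)$ on this curve. For $z\in\Omega_{\eta/4}$ it follows that $|z-u|\gtrsim\w u$, and then $|z-u|\gtrsim\w u+\w z$. This gives the extension and the bounds. Next insert
\[
\frac1{(z-u)^2}=\sum_{j=0}^3\frac{(j+1)u^j}{z^{j+2}}+\frac{u^4(5z-4u)}{z^5(z-u)^2}.
\]
By Cauchy's theorem, the moments of $F$ of orders $0,1,2,3$ along the curve are $1,0,m,0$. The last term is $O(|u|^4|z|^{-6})$, and $u^4F$ is integrable.
\end{proof}

From now on, $\Phi_q$ is extended by the last formula in~\eqref{eq:Phi}.

\subsection{Absence of zeros when \texorpdfstring{$\im\omega\ge0$}{Im omega is nonnegative}}

\begin{lem}\label{lem:stability}
If $q\ge0$ and $\im z\ge0$, then $\Phi_q(z)\notin[0,\infty)$.
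\end{lem}

\begin{proof}
The function $D_qF$ is odd, and negative on $(0,\infty)$. For real $z\ne0$, Plemelj's formula gives $\im\Phi_q(z)=\pi D_qF(z)\ne0$. For $\im z>0$, oddness gives
\[
\Phi_q(z)=\int_\R\frac{|u\,D_qF(u)|}{z^2-u^2}\dd u.
\]
This is not real unless $z$ is purely imaginary, and then it is negative. By monotone convergence, $\Phi_q(0)<0$ as well.
\end{proof}

\subsection{The two zeros at low frequency}

We now regard $q$ as a complex variable independent of $r$. If $\psi$ is even, holomorphic and bounded on the disc $|q|<\delta$, the Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
|\psi(q)-\psi(0)|\le2\delta^{-2}|q|^2\sup|\psi|.
\end{equation}

\begin{lem}\label{lem:reciprocal}
There is a small $\delta>0$ such that, for $z\in\Omega_\delta$ and $|q|<\delta$,
\[
\frac1{\Phi_q(z)}=z^2-3m-q^2-\Sigma_q(z),\qquad|\Sigma_q(z)|\lesssim\w z^{-2},
\]
where $\Sigma$ is holomorphic in $(z,q)$ and even in $q$.
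\end{lem}

\begin{proof}
If $\delta\le\eta/16$, the points $z+sq$ in~\eqref{eq:Phi} lie in $\Omega_{\eta/4}$. Thus $\Phi_q(z)$ is holomorphic in $(z,q)$ and even in $q$. Lemma~\ref{lem:continuation} gives $\Phi_q(z)=z^{-2}+(3m+q^2)z^{-4}+O(|z|^{-6})$, which proves the claim for $|z|$ larger than some constant $M$. By Lemma~\ref{lem:stability}, $\Phi_0$ has no zero in the closed upper half-plane. So, after decreasing $\delta$, we have $|\Phi_q(z)|\gtrsim1$ for $|z|\le M$.
\end{proof}

Together with~\eqref{eq:R}, this yields the formula on which the proof rests:
\begin{equation}\label{eq:key}
\Lambda(\omega):=\frac1{R_q(\omega)}=\omega^2-\nu^2-r^2\,\Sigma_q(\omega/r),\qquad\nu^2:=1+(3m+q^2)r^2.
\end{equation}
Below, $r_0$ is a sufficiently small constant depending only on $\mu$. We write $b=\cO(|k|^j)$ if $|\partial^\beta b(k)|\lesssim|k|^{j-|\beta|}$ for $0<|k|\le r_0$ and $|\beta|\le3$.

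\begin{lem}\label{lem:roots}
For $0<|k|\le r_0$ and $q=h|k|/2$, the function $\Lambda$ has exactly one zero $\omega_{h,\pm}$ in each disc $|\omega\mp1|\le\delta/4$. These zeros are simple and satisfy~\eqref{eq:rate}. With $\alpha_{h,\pm}=-i/\Lambda'(\omega_{h,\pm})$,
\begin{align*}
\omega_{h,\pm}&=\pm(1+\tfrac32m|k|^2)+\cO(|k|^4),&\omega_{h,\pm}-\omega_{0,\pm}&=h^2\cO(|k|^4),\\
\alpha_{h,\pm}&=\mp\tfrac i2+\cO(|k|^2),&\alpha_{h,\pm}-\alpha_{0,\pm}&=h^2\cO(|k|^4).
\end{align*}
\end{lem}

\begin{proof}
Let $|q|<\delta$, and let $r$ also be complex, in the sector $0<|r|<2r_0$, $|\arg r|<\delta/4$. On the two discs we have $\omega/r\in\Omega_\delta$, so that $\Lambda=\omega^2-\nu^2+O(|r|^4)$. By Rouch\'e's theorem, each disc contains exactly one zero $\omega_\pm$, and it is simple. It is therefore holomorphic in $(r,q)$ and even in $q$. Cauchy's inequality gives $\Lambda'=2\omega+O(|r|^4)$ for $|\omega\mp1|\le\delta/8$. Hence
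\[
\omega_\pm=\pm\big(1+\tfrac12(3m+q^2)r^2\big)+O(|r|^4),\qquad\alpha_\pm=\mp\tfrac i2+O(|r|^2).
\]
By~\eqref{eq:schwarz}, applied to $\omega_\pm\mp1$ and $\alpha_\pm\pm\frac i2$, both $\omega_\pm$ and $\alpha_\pm$ differ from their values at $q=0$ by $O(|q|^2|r|^2)$. Now put $q=hr/2$. We obtain the four estimates without derivatives, for functions of $r$ that are holomorphic in the sector. Cauchy's inequalities give the derivatives.

Return to real $r$. Since $K_h$ is real, $\Lambda(-\overline\omega)=\overline{\Lambda(\omega)}$. Thus $\omega_-=-\overline{\omega_+}$ and $\alpha_-=\overline{\alpha_+}$. Write $\omega_+=\omega_1+i\omega_2$. Integrating $\Lambda'$ from $\omega_+$ to $\omega_1$ gives
\[
\frac{r^2}{\Phi_q(\omega_1/r)}-1=\Lambda(\omega_1)=-i\omega_2\,(2+O(r^2)).
\]
In particular $|\Phi_q(\omega_1/r)|=r^2(1+O(r^2))$. Taking imaginary parts and using $\im\Phi_q=\pi D_qF$ on $\R$, we obtain~\eqref{eq:rate}.
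\end{proof}

\section{The Green functions}

\subsection{Estimates in Fourier variables}

For fixed $k$ we have $R_q=O(|\omega|^{-2})$ at infinity. Hence $\hG_h=\frac1{2\pi}\int e^{-i\omega t}R_q\dd\omega$ along any sufficiently high horizontal line, and we may lower this line.

\begin{lem}\label{lem:low}
For $0<r\le r_0$ and $q=hr/2$, we have $\hG_h=\sum_\pm\alpha_{h,\pm}e^{-i\omega_{h,\pm}t}+I_q$, where
\[
|I_q|\lesssim r^3e^{-\delta rt/2},\qquad|I_q-I_0|\lesssim q^2r^3e^{-\delta rt/2}.
\]
\end{lem}

\begin{proof}
Let $L$ be the line $\im\omega=-\delta r/2$. By~\eqref{eq:key}, $\Lambda=\omega^2-1+O(r^2)$ on and above $L$. The zeros of $\Lambda$ in this half-plane are thus within $O(r^2)$ of $\pm1$, so they are exactly $\omega_{h,\pm}$. The residue theorem gives the decomposition, with $I_q=\frac1{2\pi}\int_Le^{-i\omega t}\Lambda^{-1}\dd\omega$.

We bound this integral for every complex $q$ with $|q|<\delta$. On $L$ we have $|\omega^2-1|\ge\delta r/2$, so both $|\Lambda|$ and $|\omega^2-\nu^2|$ are at least $\frac12|\omega^2-1|$. The points $\pm\nu$ lie above $L$, so closing the contour downwards gives $\int_Le^{-i\omega t}(\omega^2-\nu^2)^{-1}\dd\omega=0$. Subtracting this,
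\[
|I_q|=\frac1{2\pi}\Big|\int_L\frac{e^{-i\omega t}\,r^2\,\Sigma_q(\omega/r)}{(\omega^2-\nu^2)\,\Lambda(\omega)}\dd\omega\Big|\lesssim r^2e^{-\delta rt/2}\int_L\frac{|\mathrm d\omega|}{\w{\omega/r}^2|\omega^2-1|^2}.
\]
The part $|\re\omega|\le\frac12$ of the last integral is $\lesssim\int_L\w{\omega/r}^{-2}|\mathrm d\omega|\lesssim r$. The rest is $\lesssim r^2\int_L|\omega^2-1|^{-2}|\mathrm d\omega|\lesssim r$. This proves the first bound. Since $I_q$ is even and holomorphic in $q$, the second follows from~\eqref{eq:schwarz}.
\end{proof}

\begin{lem}\label{lem:high}
There is $\sigma\in(0,\delta/2]$ such that, for $r\ge r_0/2$,
\[
|\hG_h|\lesssim r^{-1}e^{-\sigma rt},\qquad|\hG_h-\hG_0|\lesssim\min(1,q^2)\,r^{-1}e^{-\sigma rt}.
\]
\end{lem}

\begin{proof}
For $\sigma$ small, we have $|r^2-\Phi_q(z)|\gtrsim r^2$ whenever $\im z\ge-\sigma$. For large $r$ this holds because $|\Phi_q|\le\sup|\Phi_0|$. The remaining values of $(r,q)$ form a compact set, on which $\Phi_q(z)\to0$ uniformly as $z\to\infty$. There it follows from Lemma~\ref{lem:stability} and continuity. Hence
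\[
\hG_h=\frac r{2\pi}\int_{\im z=-\sigma}e^{-irzt}R_q(rz)\dd z,
\]
and on this line $|R_q|\lesssim r^{-2}|\Phi_q|$ and $|R_q-R_0|\lesssim r^{-2}|\Phi_q-\Phi_0|$. By~\eqref{eq:Phi}, $\Phi_q$ is a symmetric average of real translates of $\Phi_0$. In $L^1$ of the line we thus have $\|\Phi_q\|\le\|\Phi_0\|$ and, by Taylor's formula, $\|\Phi_q-\Phi_0\|\le q^2\|\Phi_0''\|$. These norms are finite by Lemma~\ref{lem:continuation}.
\end{proof}

Fix a smooth radial cutoff $\chi$, supported in $|k|<r_0$ and equal to $1$ for $|k|\le r_0/2$. We set
\begin{equation}\label{eq:split}
a_{h,\pm}=\chi\,\alpha_{h,\pm},\qquad\hGr_h=\chi I_q+(1-\chi)\hG_h.
\end{equation}

\subsection{Estimates in the physical space}

The following bound allows a complex phase and an amplitude that is singular at the origin.

\begin{lem}\label{lem:dispersion}
Let $\omega=\theta\omega_{h,\pm}+(1-\theta)\omega_{0,\pm}$ with $\theta\in[0,1]$, and let $b=\cO(|k|^{-j})$ with $j\in\{0,1\}$. Then
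\[
\sup_x\Big|\int e^{ik\cdot x-i\omega(k)t}\,\chi(k)\,b(k)\dd k\Big|\lesssim\w t^{-(3-j)/2}.
\]
\end{lem}

\begin{proof}
The exponential has modulus at most $1$ by~\eqref{eq:rate}, so we may assume $t\ge1$. Put $\tau=t^{-1/2}$ and $\Theta=k\cdot x/t-\omega$. By Lemma~\ref{lem:roots}, the second and third derivatives of $\Theta$ are bounded, and $\mp\nabla^2\re\Theta\ge m$ on the ball $|k|\le r_0$. Let $k_*$ minimize $|\nabla\re\Theta|$ on this ball. Then
\[
m|k-k_*|\le|\nabla\re\Theta(k)-\nabla\re\Theta(k_*)|\le2|\nabla\Theta(k)|.
\]
With $d=\min(|k|,|k-k_*|)$, the vector field $Z=\overline{\nabla\Theta}/|\nabla\Theta|^2$ therefore satisfies $|\partial^\beta Z|\lesssim d^{-1-|\beta|}$ for $|\beta|\le2$.

Using smooth cutoffs at scale $\tau$ around $0$ and $k_*$, write $\chi b=b_0+b_1$, where $b_0$ is supported in $\{d\le2\tau\}$ and $b_1$ in $\{d\ge\tau\}$. Then $\int|b_0|\lesssim\tau^{3-j}$ and $|\partial^\beta b_1|\lesssim\tau^{-j}d^{-|\beta|}$ for $|\beta|\le2$. Since $Z\cdot\nabla e^{it\Theta}=it\,e^{it\Theta}$, two integrations by parts give
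\[
\Big|\int e^{it\Theta}b_1\dd k\Big|\le t^{-2}\int|\dv(Z\dv(Zb_1))|\dd k\lesssim\tau^{4-j}\int_{d\ge\tau}d^{-4}\dd k\lesssim\tau^{3-j}.\qedhere
\]
\end{proof}

In particular, the vector field $\cE_h$ defined by
\[
\widehat{\cE_h}(t,k)=-\frac{ik}{r^2}\sum_\pm\frac{i\,a_{h,\pm}}{\omega_{h,\pm}}\,e^{-i\omega_{h,\pm}t}
\]
satisfies $\|\cE_h(t)\|_{L^\infty}\lesssim\w t^{-1}$. It carries the contribution of the total charge.

\begin{lem}\label{lem:decay}
Let $g\in X$, $Q=\iint g$ and $S(t,k)=\widetilde g(k,tk)$. Define $\hrho=S+\hG_h*S$ and $\widehat E=-ik\,r^{-2}\hrho$. Then
\[
\|\rho(t)\|_{L^\infty}+\|E(t)-Q\,\cE_h(t)\|_{L^\infty}\lesssim\w t^{-3/2}\|g\|_X.
\]
\end{lem}

\begin{proof}
Let $\|g\|_X=1$. We have $|S|\le\w{\w tk}^{-n}$ and $\w{\w tk}\lesssim\w{\w sk}\w{r(t-s)}$, whence
\begin{equation}\label{eq:regular}
\int\Big(1+\frac1r\Big)\big(|S|+(re^{-\sigma rt})*|S|\big)\dd k\lesssim\int\Big(1+\frac1r\Big)\w{\w tk}^{-n}\dd k\lesssim\w t^{-2}.
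\end{equation}
Lemmas~\ref{lem:low} and~\ref{lem:high} give $|\hGr_h|\lesssim re^{-\sigma rt}$, so this bounds the contribution of $S+\hGr_h*S$.

Now let $(a,\omega)=(a_{h,\pm},\omega_{h,\pm})$. Three integrations by parts in time give
\begin{equation}\label{eq:parts}
(ae^{-i\omega t})*S=\sum_{j=0}^2a\Big(\frac i\omega\Big)^{j+1}\big(e^{-i\omega t}\partial_t^jS(0)-\partial_t^jS(t)\big)+a\Big(\frac i\omega\Big)^3e^{-i\omega t}*\partial_t^3S.
\end{equation}
The function $\partial_t^jS$ is the Fourier transform of $(-ik\cdot v)^jg$ at $(k,tk)$, so it is $O(\w{tk}^{-2})$ for $r\le1$. The terms $\partial_t^jS(t)$ thus contribute at most $C\int_{r\le1}r^{-1}\w{tk}^{-2}\dd k\lesssim\w t^{-3/2}$.

We write the other sources as divergences. First, $S(0,k)=Q-ik\cdot\widehat J_0(k)$, where $\widehat J_0(k)=\int_0^1\widetilde{xg}(\theta k,0)\dd\theta$ and $\|J_0\|_{L^1}\le\|xg\|_{L^1}$. Next, for $j=1,2,3$,
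\[
\partial_t^jS=-ik\cdot\widehat J_j,\qquad J_j(t,x)=\int v\,(-v\cdot\nabla_x)^{j-1}g(x-tv,v)\dd v.
\]
The identity $t\nabla_x\int\psi(x-tv,v)\dd v=\int(\nabla_v\psi)(x-tv,v)\dd v$ shows that
\begin{equation}\label{eq:transport}
\Big\|\nabla_x^\ell\int v^\beta g(x-tv,v)\dd v\Big\|_{L^1}\lesssim\w t^{-\ell}\qquad\text{for }\ell\le2,\ |\beta|\le3.
\end{equation}
Hence $\|J_j(t)\|_{L^1}\lesssim\w t^{1-j}$ for $j=1,2,3$. The factor $k$ in front of each $\widehat J_j$ compensates the Coulomb multiplier, since $k\otimes k/r^2=\cO(1)$. By Lemma~\ref{lem:dispersion} and Young's inequality, these terms contribute to $\rho$ and to $E$ at most
\[
C\w t^{-3/2}+C\int_0^t\w{t-s}^{-3/2}\w s^{-2}\dd s\lesssim\w t^{-3/2}.
\]
The only term left in~\eqref{eq:parts} is $Q\,(ia/\omega)\,e^{-i\omega t}$. It contributes $O(\w t^{-3/2})$ to $\rho$, by Lemma~\ref{lem:dispersion}. Summed over the two signs, it contributes exactly $Q\,\cE_h$ to $E$.
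\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:green} and~\ref{thm:limit}]
Combine Lemmas~\ref{lem:roots}, \ref{lem:low} and~\ref{lem:high} with~\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) This is Lemma~\ref{lem:decay} for the datum $f_h^\init$, together with the bound on $\cE_h$.

\smallskip
(ii) By the matching condition, $S:=S_h-S_0$ equals $\widetilde g(k,tk)$ with $\|g\|_X\lesssim h^2$. We have
\[
\hrho_h-\hrho_0=(S+\hG_h*S)+(\hG_h-\hG_0)*S_0.
\]
The first term contributes $O(h^2\w t^{-3/2})$ by Lemma~\ref{lem:decay}. Since $|\hGr_h-\hGr_0|\lesssim h^2re^{-\sigma rt}$, the remainders contribute $O(h^2\w t^{-2})$ by~\eqref{eq:regular}. For the oscillatory parts we drop the sign $\pm$ and write
\[
a_he^{-i\omega_ht}-a_0e^{-i\omega_0t}=(a_h-a_0)e^{-i\omega_ht}-it\,a_0(\omega_h-\omega_0)\int_0^1e^{-i(\theta\omega_h+(1-\theta)\omega_0)t}\dd\theta.
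\]
By Lemmas~\ref{lem:roots} and~\ref{lem:dispersion}, this is $r^2$ times the Fourier transform of a function bounded by $Ch^2\w t^{-1/2}$. We let $r^2$ act on the source, for which~\eqref{eq:transport} gives $\|\Delta\rho_0^\circ(s)\|_{L^1}\lesssim\w s^{-2}$. The contribution is at most $Ch^2\int_0^t\w{t-s}^{-1/2}\w s^{-2}\dd s\lesssim h^2\w t^{-1/2}$.

\smallskip
(iii) Keep the notation $S$, and let $y=\hrho_h-\hrho_0$. By~\eqref{eq:duhamel},
\begin{equation}\label{eq:difference}
\widehat f_h-\widehat f_0=e^{-irut}(\widehat f_h^\init-\widehat f_0^\init)+\frac ir\,D_0\mu\;Ty+\frac ir\,(D_q\mu-D_0\mu)\,T\hrho_h.
\end{equation}
The first term on the right gives the first term of~\eqref{eq:f}.

For the second term we apply Lemma~\ref{lem:energy} to $y+K_0*y=S-(K_h-K_0)*\hrho_h$. From $|\partial_tS|\lesssim h^2r\w{(k,tk)}^{-2}$ we get $|S(0)|+\int_0^\infty|\partial_tS|\dd t\lesssim h^2\w k^{-1}$. The kernels vanish at $t=0$, and~\eqref{eq:volterra} gives, with $s=rt$,
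\[
|K_h'(t)-K_0'(t)|\le q^2\big(s^2|\widehat F(s)|+s^3|\widehat F{}'(s)|\big)\lesssim q^2\w s^{-2}.
\]
Thus $\|K_h'-K_0'\|_{L^1(0,\infty)}\lesssim h^2r$, and
\[
\frac1r\|D_0\mu\;Ty\|_{L^2_v}\lesssim\frac{h^2}{r\w k}+h^2\,t^{1/2}\|\hrho_h\|_{L^2(0,t)}.
\]
For the third term, Taylor's formula bounds the $L^2$ norm of $D_q\mu-D_0\mu$ on each plane $u=\mathrm{const}$ by $Cq^2$. Plancherel's theorem in $u$ then gives
\[
\frac1r\|(D_q\mu-D_0\mu)\,T\hrho_h\|_{L^2_v}\lesssim h^2\,r^{1/2}\|\hrho_h\|_{L^2(0,t)}.
\]
Since $(r\w k)^{-1}\in L^2(\R^3)$, it remains to prove that
\begin{equation}\label{eq:last}
\int(t+r)\,\|\hrho_h(\cdot,k)\|_{L^2(0,t)}^2\dd k\lesssim\w t^2.
\end{equation}

By Plancherel's theorem, the convexity of $\w\cdot^3$ and self-adjointness,
\[
\|\w x^{3/2}f_h^\init\|_{L^2}^2=(2\pi h)^3\iint\w{\tfrac{x+x'}2}^3|\gamma^\init(x,x')|^2\dd x\dd x'\le(2\pi h)^3\operatorname{Tr}|\w x^{3/2}\gamma^\init|^2\lesssim1.
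\]
The same computation in momentum variables bounds $\|\w v^{3/2}f_h^\init\|_{L^2}$. So the function $B$ that Lemma~\ref{lem:averaging} associates with $f_h^\init$ satisfies $\|B\|_{L^2}\lesssim1$.

If $r\ge1$, then $\|\hG_h\|_{L^1(0,\infty)}\lesssim1$, so that $\|\hrho_h\|_{L^2(0,t)}^2\lesssim\|S_h\|_{L^2(0,t)}^2\le B^2/r$. This region contributes $O(\w t)$ to~\eqref{eq:last}. If $r\le1$, we use $|\hG_h|\lesssim1$ and $|S_h|\le\|f_0^\init\|_{L^1}+\|g\|_{L^1}\lesssim1$. Splitting the time integral at $1/r$ and applying the Cauchy--Schwarz inequality to its tail, we find
\[
\sup_t|\hrho_h|\lesssim1+\int_0^\infty|S_h|\dd s\lesssim\frac1r+B(k).
\]
The right side is square integrable on the unit ball, so this region contributes $O(\w t^2)$.
\end{proof}

\subsection{On the hypotheses}\label{sec:examples}

We finally justify the three changes to the statement of~\cite[Theorem~2.1]{BGLN}. Nothing above depends on this subsection.

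\subsubsection{Neutrality}
Fix $h$, and let $t\to\infty$ along multiples of $2\pi$. By Lemma~\ref{lem:roots}, the Fourier transform of $\dv\cE_h(t)$ at $k=\xi/\sqrt t$ is bounded and tends to $\cos(3m|\xi|^2/2)$. Let $\psi\ne0$ be a Schwartz function with $\widehat\psi\ge0$ supported near $0$. Then
\[
t\,\|\cE_h(t)\|_{L^\infty}\|\nabla\psi\|_{L^1}\ge\Big|\int\dv\cE_h(t,x)\,\psi(x/\sqrt t)\dd x\Big|\longrightarrow c>0.
\]
By Lemma~\ref{lem:decay}, $\limsup_{t\to\infty}t\,\|E_h(t)\|_{L^\infty}>0$ for every datum in $X$ with $Q\ne0$. In particular, the rate $t^{-3/2}$ fails for every nonzero $\gamma^\init\ge0$ whose Wigner transform is in $X$, such as the projection on a Gaussian.

\subsubsection{Matching}
For every $h\in(0,1]$, the function $f_h^\init=e^{-|x|^2-|v|^2}$ is the Wigner transform of a positive operator, a multiple of a Gibbs or ground state of the harmonic oscillator. Its kernel is Gaussian and satisfies the trace condition in~(iii). Let $f_0^\init=f_h^\init+g$ with $g=\psi(v)\,v\cdot\nabla\phi(x)$. Here $\phi\ne0$ and $\psi$ are real, smooth and compactly supported, $\psi$ is radial, and
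\[
\int v_1^2\,\psi\dd v=\int v_1\,\partial_{v_1}\mu\;\psi\dd v=1.
\]
Such a $\psi$ exists because $\partial_{v_1}\mu/v_1$ is radial and not constant. The two data have the same initial density.

Let $f$ solve~\eqref{eq:VP} with datum $g$, and let $\rho$ and $E$ be its density and field. By Theorem~\ref{thm:main}, as $h\to0$ we have $\rho_0-\rho_h\to\rho$ in $L^\infty$ and $f_0-f_h\to f$ in $L^2$. Convergence of $\rho_h$ to $\rho_0$ would thus force $\rho=0$, and~\eqref{eq:f} would force $\|f(t)\|_{L^2}\le\|g\|_{L^2}$. Both are false. Indeed, the continuity equation gives $\partial_t\rho(0)=-\Delta\phi$ and $E(t)=-t\nabla\phi+o(t)$ in $L^2$, whence
\[
\frac{\mathrm d}{\mathrm dt}\|f\|_{L^2}^2=-2\iint f\,E\cdot\nabla\mu\dd x\dd v=2t\,\|\nabla\phi\|_{L^2}^2+o(t).
\]

\subsubsection{Regularity}
An integrable density equal to $|x|^{-2}$ near the origin has an unbounded field, so~\eqref{eq:E} fails at $t=0$ for data in $L^1$. Suppose next that $\|\rho_h-\rho_0\|_{L^\infty}$ were controlled by the $L^1$ norm of a common datum. Concentrating that datum at $x=v=0$, we would get a bounded difference for the source $S_h=S_0=1$. Since $\|K_h\|_{L^1(0,\infty)}\lesssim r^{-2}$, Equation~\eqref{eq:volterra} gives for this source
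\[
\hrho_h(1,k)=1-\frac1{r^2}\int_0^r\frac{\sin(qs)}q\,\widehat F(s)\dd s+O(r^{-4})\qquad\text{as }r\to\infty.
\]
The integral tends to $0$ if $h>0$, and to $-\Phi_0(0)>0$ if $h=0$. So the real function $(\hrho_h-\hrho_0)(1,k)$ is equivalent to $c\,r^{-2}$ with $c>0$. Testing against narrow Gaussians in $x$ shows that it is not the Fourier transform of a bounded function.

\end{document}
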